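\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\rb}{\bar r}

\title{Sharp joint bounds for the largest and least eigenvalues of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an $n$-vertex graph with largest adjacency eigenvalue
$\lambda_1$ and least adjacency eigenvalue $\lambda_n$. Breen,
Riasanovsky, Tait and Urschel [Commun. Amer. Math. Soc., 2022] proved
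the sharp spread bound $\lambda_1-\lambda_n\le 2n/\sqrt3$, which gives
one supporting line of the set of all pairs $(\lambda_1/n,-\lambda_n/n)$.

We determine the closure of this set completely. More precisely, we find
an explicit function $\Phi$ such that every graph with at least one edge
satisfies
$$
\lambda_1\,\Phi(-\lambda_n/\lambda_1)\le n,
$$
and we show that this is asymptotically best possible for every value of
$-\lambda_n/\lambda_1$. The nontrivial part of the boundary consists of
three arcs. They are attained by complete split graphs, by the graphs
$(K_c\cup I_d)\vee I_a$, and by the graphs $K_c\vee K_{a,a}$.

In particular, for every $\gamma\ge0$ we obtain the maximum of
$\lambda_1-\gamma\lambda_n$ up to an additive constant. This settles
Nikiforov's problem on linear combinations of graph eigenvalues for the
two extreme eigenvalues. The proof combines a reduction to threshold
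graphs with resolvent identities and an exchange argument.
\end{abstract}

\section{Introduction}

The largest and the least eigenvalue are the two most widely used
spectral parameters of a graph, and they often have to be controlled
together. Write $\lambda_1(G)\ge\cdots\ge\lambda_n(G)$ for the adjacency
eigenvalues of an $n$-vertex graph $G$. The basic question is to describe
$$
\mathcal R:=\text{the closure of }
\Big\{\Big(\frac{\lambda_1(G)}n,\,-\frac{\lambda_n(G)}n\Big):
n\ge1,\ |V(G)|=n\Big\},
$$
that is, to decide how negative the least eigenvalue can be when the
order and the spectral radius are prescribed. In this paper we determine
$\mathcal R$.

Several classical quantities are functions of this pair. Hoffman
\cite{Hoffman} proved that the chromatic number is at least
$1-\lambda_1/\lambda_n$. The sum $\lambda_1+\lambda_n$ measures how far a
connected graph is from being bipartite; for triangle-free graphs it was
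studied by Brandt \cite{Brandt} and Csikv\'ari \cite{Csikvari}. The least
eigenvalue by itself satisfies $\lambda_n\ge-n/2$ by a theorem of
Constantine \cite{Constantine}. Bell, Cvetkovi\'c, Rowlinson and Simi\'c
\cite{BCRS} investigated the structure of the connected graphs of given
order and size that minimize it.

The difference $\lambda_1-\lambda_n$ is called the \emph{spread}.
Gregory, Hershkowitz and Kirkland \cite{GHK} conjectured in 2001 that it
is maximized by the complete split graph
$K_{\lfloor 2n/3\rfloor}\vee I_{\lceil n/3\rceil}$, where $I_a$ is the
edgeless graph on $a$ vertices. Breen, Riasanovsky, Tait and Urschel
\cite{BRTU} confirmed this for large $n$ and showed that
$$
\lambda_1(G)-\lambda_n(G)\le\frac{2n}{\sqrt3}
$$
for every graph. Their proof reduces the problem to step graphons with at
most seven parts and finishes with interval arithmetic on a computer.

The spread is one instance of a general problem of Nikiforov
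\cite{Nikiforov}. He proved that, for any fixed linear combination of
eigenvalues from the two ends of the spectrum, the maximum over
$n$-vertex graphs divided by $n$ converges, and he raised the problem of
finding such limits. To solve it for all combinations of two given
eigenvalues, it is enough to know their joint range. Recently, Paulin
\cite{Paulin} determined the joint ranges of $(\lambda_1,\lambda_2)$ and
of $(\lambda_2,\lambda_3)$.

For $(\lambda_1,\lambda_n)$, the results above give much less. Put
$r=-\lambda_n/\lambda_1\in[0,1]$. The trace bound
$\lambda_1^2+\lambda_n^2\le2e(G)\le n\lambda_1$ and the spread bound say
that
$$
\frac n{\lambda_1}\ge\max\Big\{1+r^2,\ \frac{\sqrt3}2(1+r)\Big\}.
$$
This is asymptotically tight for $r=0$, $r=2-\sqrt3$ and $r=1$. To our
knowledge, the best bound was not known for any other value of $r$.

For $0<r<1$, define
$$
\Phi_1(r):=1+\frac{2r^2}{1+r},\qquad
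\Phi_2(r):=\min_{1-r\le c<1}F_r(c),
$$
where
$$
F_r(c):=c+\frac{(1-r)(1-c)(c+r)}{c^2}
+\frac{rc(c+r-1)}{(1-r)(1-c)(c+r)}.
$$
Let $\Phi(r):=\min\{\Phi_1(r),\Phi_2(r)\}$, and put $\Phi(0):=1$ and
$\Phi(1):=2$. Our main result gives the best bound for every $r$.

\begin{theorem}\label{thm:main}
If $G$ is an $n$-vertex graph with at least one edge and
$r=-\lambda_n(G)/\lambda_1(G)$, then
$$
\lambda_1(G)\le\frac n{\Phi(r)}.
$$
Moreover, this bound is asymptotically best possible for every $r$, and
$$
\mathcal R=\{(x,rx):0\le r\le1,\ 0\le x\le1/\Phi(r)\}.
$$
\end{theorem}

The proof applies without change to every symmetric matrix with entries
in $[0,1]$ that has a negative eigenvalue. Maximizing a linear function
over $\mathcal R$ solves Nikiforov's problem for all combinations of
$\lambda_1$ and $\lambda_n$. The nontrivial ones are the following.

\begin{corollary}\label{cor:linear}
For every fixed $\gamma\ge0$,
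$$
\max_{|V(G)|=n}\bigl(\lambda_1(G)-\gamma\lambda_n(G)\bigr)
=\sigma(\gamma)n+O_\gamma(1),\qquad
\sigma(\gamma):=\max_{0\le r\le1}\frac{1+\gamma r}{\Phi(r)}.
$$
If $\gamma\le1$, then
$\sigma(\gamma)=\bigl(1-\gamma+2\sqrt{1+\gamma+\gamma^2}\bigr)/3$.
Also, $\sigma(\gamma)=(1+\gamma)/2$ if and only if $\gamma\ge3$.
\end{corollary}

The extremal structure changes twice. We shall prove that $\Phi_1$ and
$\Phi_2$ cross at a unique point $r_*\in(1/3,1/2)$; numerically,
$r_*\approx0.3915$. The boundary points $(x,y)=(1,r)/\Phi(r)$ are then as
follows.
$$
\begin{array}{c|c|c}
\text{range of }r&\text{boundary arc}&\text{asymptotically extremal graphs}\\
\hline
0\le r\le2-\sqrt3&x^2-xy+y^2=x-y&K_c\vee I_a\\
2-\sqrt3<r\le r_*&x\,\Phi_2(y/x)=1&(K_c\cup I_d)\vee I_a\\
r_*\le r\le1&x^2+xy+2y^2=x+y&K_c\vee K_{a,a}
\end{array}
$$
Thus the graph of maximum spread lies exactly at the first transition,
where complete split graphs cease to be extremal.

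We now outline the argument. We first rearrange the edges so that neither
extreme eigenvalue moves towards zero by more than an arbitrarily small
amount, and the graph becomes a join of two threshold graphs. Choosing
edges according to products of eigenvector entries is an idea used in
\cite{BCRS,BRTU}. Each side of the join is then described by two numbers
$\alpha$ and $\beta$, one for each eigenvalue. The first is a quadratic
form of the resolvent. This is the standard Schur-complement description
of the spectral radius, which was recently applied to an independent set
joined to a core by Liu, Lou and Sun \cite{LLS}.

The main step is to find the smallest threshold graph with given $\alpha$
and $\beta$. When $\beta\ge1$, a direct estimate shows that a complete
split graph is optimal. When $\beta<1$, we view the construction of the
graph as a path in the plane whose duration is the order of the graph, as
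in time-optimal control. We prove that the first three steps of such a
path can always be replaced by two steps that take no longer. This leaves
only graphs with three parts. No computer calculation is needed for
Theorem~\ref{thm:main}.

In Section~2 we collect the preliminaries, carry out the reduction to
threshold graphs and give the sharp constructions. Section~3 deals with
the cases $\beta\ge1$ and $\beta<1$. Theorem~\ref{thm:main} and
Corollary~\ref{cor:linear} are proved in Section~4.

\section{Preliminaries}

A \emph{weighted graph} $H$ consists of a finite vertex set, positive
vertex weights $w_i$, and a symmetric matrix $(h_{ij})$ with entries in
$[0,1]$. Loops are allowed. Its \emph{mass} is $|H|:=\sum_iw_i$. We put
$$
\ip fg:=\sum_iw_if_ig_i,\qquad \|f\|^2:=\ip ff,\qquad
(T_Hf)_i:=\sum_jh_{ij}w_jf_j.
$$
The operator $T_H$ is self-adjoint. We denote its largest eigenvalue by
$\rho(H)$ and its least eigenvalue by $-\mu(H)$. By the Perron--Frobenius
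theorem, $\mu(H)\le\rho(H)$. A graph is a weighted graph with unit
weights. Multiplying all weights by a constant multiplies the mass and
all eigenvalues by that constant.

Among weighted graphs, $K_t$ is one vertex of weight $t$ with a loop, and
$I_t$ is one vertex of weight $t$ without a loop. Both are empty when
$t=0$. The symbols $\cup$ and $\vee$ denote disjoint union and join. A
\emph{threshold graph} is a weighted graph built from the empty one by
finitely many steps of the two types
$$
X(t):H\mapsto H\cup I_t,\qquad Y(t):H\mapsto H\vee K_t.
$$
We call $t$ the \emph{length} of the step. Throughout, $\one$ is the
all-ones vector and $\rb:=1-r$. We use the Perron--Frobenius theorem,
eigenvalue interlacing and Weyl's inequality in their standard forms
\cite{HJ}.

The following result is needed only for the explicit values in
Corollary~\ref{cor:linear}.

\begin{lemma}[Breen--Riasanovsky--Tait--Urschel \cite{BRTU}]
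\label{lem:spread}
Every $n$-vertex graph $G$ satisfies
$\lambda_1(G)-\lambda_n(G)\le2n/\sqrt3$.
\end{lemma}

We begin by explaining the function $F_r$.

\begin{observation}\label{obs:family}
Let $H=(K_c\cup I_d)\vee I_a$, where $a,c>0$ and $d\ge0$, and let $r>0$.
\begin{enumerate}
\item[(i)] We have $\rho(H)=1$ if and only if $c<1$ and
$d+\dfrac c{1-c}=\dfrac1a$. We have $\mu(H)=r$ if and only if
$d+\dfrac{rc}{r+c}=\dfrac{r^2}a$.
\item[(ii)] Both conditions hold if and only if $r<1$, $\rb\le c<1$ and
\begin{equation}\label{eq:ad}
a=\frac{\rb(1-c)(c+r)}{c^2},\qquad
d=\frac{rc(c+r-1)}{\rb(1-c)(c+r)}.
\end{equation}
In this case $|H|=F_r(c)$.
\end{enumerate}
\end{observation}

\begin{proof}
The nonzero eigenvalues of $H$ are the nonzero roots of
$z^3-cz^2-a(c+d)z+acd$. For $z\notin\{0,c\}$, this polynomial vanishes
exactly when $d+cz/(z-c)=z^2/a$. This equation has exactly one solution
with $z>c$, since there the left side decreases from $+\infty$ and the
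right side increases to $+\infty$. By Descartes' rule of signs, there is
exactly one negative root. This proves (i). Subtracting the two equations
in (i) gives
$$
\frac{(1+r)c^2}{(1-c)(c+r)}=\frac{1-r^2}a.
$$
Hence the two equations are equivalent to $r<1$ together with
\eqref{eq:ad}. Finally, $d\ge0$ means that $c\ge\rb$.
\end{proof}

Thus $\Phi_2(r)$ is the least mass of a weighted graph of this form with
$\rho=1$ and $\mu=r$. The minimum exists because $F_r(c)\to\infty$ as
$c\to1$. The choice $c=\rb$ gives $d=0$ and $F_r(\rb)=1+r^2/\rb$.

\begin{lemma}\label{lem:monotone}
For $i\in\{1,2\}$, the function $\Phi_i(r)$ is nondecreasing and
$\Phi_i(r)/r$ is nonincreasing on $(0,1)$. In particular, $\Phi_i$ is
continuous.
\end{lemma}

\begin{proof}
For $i=1$ this follows by differentiation. For $i=2$, take $H$ as in
Observation~\ref{obs:family} with $\rho(H)=1$, $\mu(H)=r$ and
$|H|=\Phi_2(r)$.

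First fix $a$ and increase $c$ to $1/(1+a)$, keeping $d=1/a-c/(1-c)$. The
mass $a+1/a-c^2/(1-c)$ decreases. Then keep $d=0$ and $c=1/(1+a)$, and
let $a$ tend to $0$. The mass $a+1/(1+a)$ again decreases. During this
deformation $\rho=1$, while $\mu$ moves continuously from $r$ to $0$.
Hence $\Phi_2(r')\le\Phi_2(r)$ for $0<r'<r$.

Next start again from $H$, fix $a$, and decrease $c$ to $0$, keeping
$d=r^2/a-rc/(r+c)$. The mass $a+r^2/a+c^2/(r+c)$ decreases. Now $\mu=r$,
while $\rho$ moves continuously from $1$ to $r$. Given $r<r'<1$, stop
when $\rho=r/r'$ and multiply all weights by $r'/r$. This gives
$\Phi_2(r')\le(r'/r)\Phi_2(r)$.
\end{proof}

\begin{lemma}\label{lem:ranges}
Let $0<r<1$.
\begin{enumerate}
\item[(i)] We have $\Phi_2(r)\le1+r^2/\rb$, with equality if and only if
$r\le2-\sqrt3$.
\item[(ii)] There is $r_*\in(1/3,1/2)$ such that $\Phi_2(r)<\Phi_1(r)$
for $r<r_*$ and $\Phi_2(r)>\Phi_1(r)$ for $r>r_*$.
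\item[(iii)] The function $\Phi$ is continuous and nondecreasing on
$[0,1]$, and $\Phi(r)/r$ is nonincreasing on $(0,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may write
$$
F_r(c)=c+\rb\Big(\frac r{c^2}+\frac{\rb}c-1\Big)
+\frac{r^2}{\rb(1-c)(c+r)}-\frac r{\rb}.
$$
Thus $F_r$ is convex, and $F_r'(\rb)=1-2r/\rb^2$. This derivative is
nonnegative exactly when $r\le2-\sqrt3$, which proves (i).

For (ii), note that $1+r^2/\rb-\Phi_1(r)$ has the sign of $3r-1$. By (i),
we therefore have $\Phi_2(r)<\Phi_1(r)$ for $r\le1/3$. To treat larger
$r$, we parametrize \eqref{eq:ad} by $z:=a-r$. Since $a$ decreases from
$r/\rb$ to $0$ as $c$ increases, $z$ ranges over $(-r,r^2/\rb]$. By
\eqref{eq:ad}, $c$ is the unique positive root of
$P(x):=(1+z)x^2-\rb^2x-r\rb$. Moreover,
$$
F_r(c)=a+\frac1a-\frac{c^2}{1-c}=a+\frac{1-\rb(c+r)}a .
$$
Consequently,
$$
F_r(c)-\Phi_1(r)=\frac{\rb}a\Big(\frac E{1+r}-c\Big),
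\qquad\text{where}\quad E:=1-z+\frac{1+r}{\rb}z^2\ge\frac34 .
$$
Hence $F_r(c)-\Phi_1(r)$ has the same sign as
$$
S(r,z):=(1+r)^2P\Big(\frac E{1+r}\Big)
=(1+z)E^2+\rb^2(1+r)(1-E)-1+r^4 .
$$
Since $1+z>\rb$, we have $(1+z)E\ge1-z^2+(1+r)z^2\ge1$. Also
$\rb^2(1+r)<1$. It follows that $S>0$ whenever $E\ge1$.

Suppose that $E<1$. Then $z>0$ and $1-E\le z$. If $r=1/2$, then
$(1+z)E\ge1+2z^2$, so
$$
(1+z)E^2\ge E+z^2=1-z+4z^2\ge\frac{15}{16},
$$
and again $S>0$. Thus $\Phi_2(1/2)>\Phi_1(1/2)$. For every $r\ge1/3$,
still assuming $E<1$, we have
\begin{align*}
\frac{\partial S}{\partial r}
&=\bigl(2(1+z)E-\rb^2(1+r)\bigr)\frac{2z^2}{\rb^2}
-\rb(1+3r)(1-E)+4r^3\\
&\ge\frac92z^2-\frac43z+\frac4{27}>0 .
\end{align*}

Now let $1/3\le r<r'<1$ and suppose that $\Phi_2(r')\le\Phi_1(r')$.
Choose $z\in(-r',r'^2/(1-r')]$ with $S(r',z)\le0$. Then $z>0$. Since $E$
increases with $r$, we have $E<1$ on all of $[r,r']$. Hence $S(s,z)<0$
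for $r\le s<r'$. If $z>r^2/\rb$, then $z=s^2/(1-s)$ for some
$s\in(r,r']$, and $S(s,z)\le0$ means that $1+s^2/(1-s)\le\Phi_1(s)$. This
is false for $s>1/3$. Therefore $z\le r^2/\rb$, and
$\Phi_2(r)<\Phi_1(r)$. Together with continuity, this proves (ii) with
$r_*:=\sup\{r:\Phi_2(r)\le\Phi_1(r)\}$.

Finally, $\Phi(r)=1+r^2/\rb$ near $0$ and $\Phi(r)=1+2r^2/(1+r)$ near
$1$. So (iii) follows from Lemma~\ref{lem:monotone}.
\end{proof}

The next lemma verifies Theorem~\ref{thm:main} for the two families to
which the general case will be reduced.

\begin{lemma}\label{lem:three}
Let $H$ be $(K_c\cup I_b)\vee I_a$ or $K_c\vee I_b\vee I_a$, where $a>0$,
$b,c\ge0$ and $b+c>0$. If $\rho(H)=1$ and $\mu(H)=r$, then
$|H|\ge\Phi(r)$.
\end{lemma}

\begin{proof}
If $c=0$, then $r=1$ and $ab=1$, so $|H|\ge2$. By
Observation~\ref{obs:family}, it remains to consider
$H=K_c\vee I_b\vee I_a$ with $a,b,c>0$. Its characteristic polynomial is
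$$
z^3-cz^2-\bigl(ab+c(a+b)\bigr)z-abc .
$$
This has exactly one positive root, so the roots are $1,-r,-s$ with
$r\ge s>0$. Thus
\begin{equation}\label{eq:vieta}
c=1-r-s,\qquad abc=rs,\qquad ab+c(a+b)=r+s-rs .
\end{equation}
Interlacing with $I_a\vee I_b$ gives $ab\le r^2$. Hence $s\le cr$, and
$\rb/(1+r)\le c<\rb$. By \eqref{eq:vieta}, the mass of $H$ equals
$$
L(c):=c-\rb+\frac{1+r^2}c-\frac{r\rb}{c^2}.
$$
Since
$$
c^3L'(c)=(\rb-c)(2r-\rb c-c^2),
$$
the derivative changes sign at most once on $(0,\rb)$, and only from
positive to negative. Therefore
$$
|H|\ge\min\Big\{L\Big(\frac{\rb}{1+r}\Big),L(\rb)\Big\}
=\min\Big\{\Phi_1(r),1+\frac{r^2}{\rb}\Big\}\ge\Phi(r).
$$
\end{proof}

We next reduce an arbitrary graph to a join of two threshold graphs. A
vector on $H_1\vee H_2$ is called \emph{aligned} if it is nonzero,
nonnegative on $H_1$ and nonpositive on $H_2$.

\begin{lemma}\label{lem:reduction}
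Let $G$ be a weighted graph with unit weights, and let
$0<\varepsilon<\mu(G)$. Then there are nonempty threshold graphs
$H_1,H_2$ and an aligned vector $\phi$ on $H=H_1\vee H_2$ such that
$$
|H|=|G|,\qquad \rho(H)\ge\rho(G)-\varepsilon,\qquad
\ip\phi{T_H\phi}\le-(\mu(G)-\varepsilon)\|\phi\|^2 .
$$
\end{lemma}

\begin{proof}
Let $k$ be large. Replace each vertex by $k$ copies of weight $1/k$, and
let each pair of copies inherit the corresponding matrix entry of $G$.
Denote the new matrix by $(g_{ij})$ and its operator by $T$. A
nonnegative eigenvector for $\rho(G)$ and an eigenvector for $-\mu(G)$
lift to eigenvectors of $T$. Changing each coordinate by at most $1/k$,
we obtain vectors $f$ and $\phi$ such that $f>0$, the numbers
$t_i:=\phi_i/f_i$ are nonzero, and the products $t_it_j$ with $i\le j$
are distinct. Their Rayleigh quotients are $\rho(G)+O(1/k)$ and
$-\mu(G)+O(1/k)$.

For $\tau\ge0$, put $h_{ij}=1$ if $t_it_j\le\tau$ and $h_{ij}=0$
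otherwise. This defines a weighted graph $H$ on the same vertex set.
Choose the least $\tau\ge0$ for which $\ip f{T_Hf}\ge\ip f{Tf}$. It
exists because all $h_{ij}$ equal $1$ when $\tau$ is large. Then
$$
\ip\phi{(T_H-T)\phi}-\tau\ip f{(T_H-T)f}
=\frac1{k^2}\sum_{i,j}(h_{ij}-g_{ij})f_if_j(t_it_j-\tau)\le0 .
$$
If $\tau>0$, then $\tau=t_it_j$ for exactly one pair $i\le j$, and
minimality gives
$$
\tau\ip f{(T_H-T)f}\le\frac{2\tau f_if_j}{k^2}
=\frac{2\phi_i\phi_j}{k^2}.
$$
In either case, $\ip\phi{T_H\phi}\le\ip\phi{T\phi}+O(k^{-2})$. Both
spectral inequalities follow for large $k$.

Let $H_1$ and $H_2$ be induced by the vertices with $t_i>0$ and $t_i<0$,
respectively. They are nonempty since $\ip\phi{T_H\phi}<0$, and
$H=H_1\vee H_2$ since $\tau\ge0$. In any nonempty subset of one side,
choose $i$ with $|t_i|$ smallest and $j$ with $|t_j|$ largest. If
$t_it_j\le\tau$, then $i$ is adjacent to the whole subset, including
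itself. Otherwise $j$ is adjacent to no vertex of the subset. By
induction, $H_1$ and $H_2$ are threshold graphs.
\end{proof}

We end the section with the constructions that show sharpness.

\begin{proposition}\label{prop:construction}
Fix $0\le r\le1$ and $0\le x\le1/\Phi(r)$. For every large $n$, there is
an $n$-vertex graph $G$ with
$$
\lambda_1(G)=xn+O_{r,x}(1),\qquad \lambda_n(G)=-rxn+O_{r,x}(1).
$$
\end{proposition}

\begin{proof}
If $r=0$ or $x=0$, take a clique on $\lfloor xn\rfloor$ vertices together
with isolated vertices. Otherwise there is a weighted graph $H$ with at
most three vertices such that $\rho(H)=1$, $\mu(H)=r$ and $|H|=\Phi(r)$.
For $r\le r_*$, this is Observation~\ref{obs:family}. For $r>r_*$, take
$H=K_c\vee I_r\vee I_r$ with $c=\rb/(1+r)$. Its mass is $\Phi(r)$, and
\eqref{eq:vieta} holds with $s=cr$.

Replace each vertex of weight $w$ by $\lfloor wxn\rfloor$ vertices. These
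form a clique if the vertex has a loop, and an independent set otherwise.
Join the parts as in $H$. As $x\Phi(r)\le1$, we may add isolated vertices
to reach order $n$. By Weyl's inequality, rounding the part sizes and
omitting the loops changes each extreme eigenvalue by $O_{r,x}(1)$.
\end{proof}

\begin{remark}
For $r=1/3$, the weighted graphs $K_{2/3}\vee I_{1/2}$ and
$K_{1/2}\vee I_{1/3}\vee I_{1/3}$ both have $\rho=1$, $\mu=1/3$ and mass
$7/6$. Neither is optimal. Taking $c=7/10$ in \eqref{eq:ad} gives
$(K_{7/10}\cup I_{7/186})\vee I_{62/147}$, which has the same extreme
eigenvalues and mass less than $1.16$.
\end{remark}

\section{The two threshold cases}

By Lemma~\ref{lem:reduction}, we need only study joins of two threshold
graphs. We attach two parameters to each side and show that the side can
be replaced by one with at most two vertices. The argument depends on
whether the second parameter is at least $1$ or less than $1$.

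Fix $0<r\le1$. For a weighted graph $H$, the equation $f=\one+T_Hf$ has a
positive solution if and only if $\rho(H)<1$. In that case we define
$$
\alpha(H):=\ip\one{(\mathrm{Id}-T_H)^{-1}\one}.
$$
For every $H$, we also define
$$
q_H(g):=r\|g\|^2+\ip g{T_Hg},\qquad
\beta(H):=\max_{g\ge0}\bigl(2\ip\one g-q_H(g)\bigr).
$$
The maximum exists because $q_H(g)\ge r\|g\|^2$ for $g\ge0$. Both
parameters are $0$ for the empty graph. If $H$ is nonempty, then scaling
$g$ shows that, for every $x\ge0$,
\begin{equation}\label{eq:scaling}
\min\{q_H(g):g\ge0,\ \ip\one g=x\}=\frac{x^2}{\beta(H)}.
\end{equation}

\begin{lemma}\label{lem:join}
Let $H=H_1\vee H_2$, where $H_1$ and $H_2$ are nonempty.
\begin{enumerate}
\item[(i)] We have $\rho(H)=1$ if and only if $\rho(H_1),\rho(H_2)<1$ and
$\alpha(H_1)\alpha(H_2)=1$.
\item[(ii)] There is an aligned vector $\phi$ with
$\ip\phi{T_H\phi}\le-r\|\phi\|^2$ if and only if
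$\beta(H_1)\beta(H_2)\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\rho(H)=1$. Since $H$ is connected, $\rho(H_i)<1$. Let
$f_i$ be the restriction of a positive eigenvector to $H_i$, and put
$x_i=\ip\one{f_i}$. The eigenvalue equation reads
$$
f_1=x_2(\mathrm{Id}-T_{H_1})^{-1}\one,\qquad
f_2=x_1(\mathrm{Id}-T_{H_2})^{-1}\one .
$$
Hence $x_1=\alpha(H_1)x_2$ and $x_2=\alpha(H_2)x_1$. Conversely, under
the conditions in (i), these formulas with $x_1=\alpha(H_1)$ and $x_2=1$
define a positive eigenvector with eigenvalue $1$.

For (ii), write $\phi=(g_1,-g_2)$ and $x_i=\ip\one{g_i}$. Then
$$
\ip\phi{T_H\phi}+r\|\phi\|^2=q_{H_1}(g_1)+q_{H_2}(g_2)-2x_1x_2 .
$$
By \eqref{eq:scaling}, the minimum for given $x_1,x_2\ge0$ is
$x_1^2/\beta(H_1)+x_2^2/\beta(H_2)-2x_1x_2$. This is nonpositive for some
$(x_1,x_2)\ne(0,0)$ exactly when $\beta(H_1)\beta(H_2)\ge1$.
\end{proof}

\begin{lemma}\label{lem:steps}
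Suppose that $H$ is empty or $\rho(H)<1$. Put $u=1+\alpha(H)$ and
$v=1-\beta(H)$, and let $u',v'$ be the corresponding numbers after a step
of length $t>0$.
\begin{enumerate}
\item[(i)] For the step $X(t)$, we have $u'=u+t$ and $v'=v-t/r$.
\item[(ii)] After the step $Y(t)$, the spectral radius is less than $1$
if and only if $t<1/u$, and then $1/u'=1/u-t$. Moreover, $1/v'=1/v+t/r$
if $v>0$, and $v'=v$ if $v\le0$.
\end{enumerate}
In particular, no step decreases $\beta$.
\end{lemma}

\begin{proof}
Both $\alpha$ and $\beta$ are additive over disjoint unions. Since
$\alpha(I_t)=t$ and $\beta(I_t)=t/r$, we get (i).

For (ii), consider the equation $f=\one+T_{H\vee K_t}f$, and let $h$ be
the value of $f$ at the new vertex. On $H$ the equation says that
$f=(1+th)(\mathrm{Id}-T_H)^{-1}\one$. At the new vertex it says that
$$
h=1+\ip\one f=(1+th)u .
$$
So a positive solution exists exactly when $tu<1$, and then
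$u'=h=u/(1-tu)$.

To compute $v'$, let $x$ and $y$ be the weighted sums of $g\ge0$ over $H$
and over the new vertex. By \eqref{eq:scaling}, we must maximize
$$
2x(1-y)-\frac{x^2}{\beta(H)}+2y-y^2-\frac{ry^2}t ,
$$
where the first two terms are absent if $H$ is empty. Their maximum over
$x\ge0$ is $\beta(H)\max\{1-y,0\}^2$. Values $y>1$ are worse than $y=1$,
and hence
$$
v'=\min_{0\le y\le1}\Big(v(1-y)^2+\frac{ry^2}t\Big).
$$
This equals $v$ if $v\le0$, and $(1/v+t/r)^{-1}$ if $v>0$.
\end{proof}

We first treat the case $\beta\ge1$. Here the threshold structure is not
needed.

\begin{proposition}\label{prop:large}
Let $\rho(H)<1$ and $\beta(H)\ge1$, and put $a=r\beta(H)$. Then there is
$c\ge0$ such that $H'=I_a\vee K_c$ satisfies $\rho(H')<1$ and
$$
\alpha(H')=\alpha(H),\qquad \beta(H')=\beta(I_a)=\beta(H),\qquad
|H'|\le|H| .
$$
\end{proposition}

\begin{proof}
Write $T=T_H$, $\beta=\beta(H)$ and $u=1+\alpha(H)$. Let
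$Uh:=\ip\one h\one-Th$. This operator is self-adjoint and has nonnegative
entries.

Let $g\ge0$ attain the maximum defining $\beta$. On the support of $g$,
we have $rg+Tg=\one$. It follows that $rg\le\one$ and
$\ip\one g=q_H(g)=\beta$. Since $\beta\ge1$, on the support of $g$ we get
$$
Ug=(\beta-1)\one+rg\ge r\beta g=ag .
$$
Outside the support, $Ug\ge ag$ is trivial.

Next let $f=u^{-1}(\mathrm{Id}-T)^{-1}\one$. Then $f>0$,
$\ip\one f=1-1/u$, and $Uf=\one-f$. In particular, $\one-f\ge0$. Now
$$
a\ip gf\le\ip{Ug}f=\ip g{\one-f},
$$
so $(1+a)\ip g{\one-f}\ge a\beta$. Using $rg\le\one$, we obtain
\begin{equation}\label{eq:large}
|H|-1+\frac1u=\ip\one{\one-f}\ge r\ip g{\one-f}\ge\frac{a^2}{1+a}.
\end{equation}
Put $c=1/(1+a)-1/u$. We have $c\ge0$ because
$\alpha(H)\ge|H|\ge r\ip\one g=a$. By Lemma~\ref{lem:steps}, $H'$ has the
required values of $\alpha$ and $\beta$. Finally, \eqref{eq:large} says
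that $|H|\ge a+c$.
\end{proof}

We now turn to the case $\beta<1$. Here $v>0$ during the whole
construction of a threshold graph. By Lemma~\ref{lem:steps}, the state
$(u,v)$ starts at $(1,1)$ and moves according to
$$
X(t):(u,v)\mapsto\Big(u+t,\ v-\frac tr\Big),\qquad
Y(t):\Big(\frac1u,\frac1v\Big)\mapsto
\Big(\frac1u-t,\ \frac1v+\frac tr\Big).
$$
Call a sequence of steps starting at $(1,1)$ a \emph{path} if $u$ and $v$
remain positive and finite. Every path builds a threshold graph with
$\rho<1$ and $\beta<1$, whose mass is the total length of the path. Both
types of step increase $u$ and decrease $v$.

The steps become simpler in the coordinates
$$
\xi:=u+rv,\qquad \eta:=\frac1u+\frac rv .
$$
An $X$-step fixes $\xi$ and increases $\eta$ at rate $v^{-2}-u^{-2}$. A
$Y$-step fixes $\eta$ and increases $\xi$ at rate $u^2-v^2$. Since
$$
\xi\eta=1+r^2+r\Big(\frac uv+\frac vu\Big),
$$
each point of the quadrant $\xi,\eta\ge1+r$ corresponds to a unique state
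with $u\ge v>0$. This state depends continuously on $(\xi,\eta)$, and
smoothly except at the corner. Consequently, paths are exactly the
staircases in this quadrant that start at the corner and move right or up.

\begin{lemma}\label{lem:exchange}
For every path with three steps of alternating types and positive
lengths, there is a path with at most two steps that has the same
endpoint and no greater length.
\end{lemma}

\begin{proof}
Fix the endpoint $(u_3,v_3)$, with coordinates $(\xi_3,\eta_3)$. Slide
the middle segment of the staircase between its two extreme positions.
This gives a family of paths parametrized by the length $s\in[0,s_0]$ of
the first step. The paths with $s=0$ and $s=s_0$ have two steps. Let
$M(s)$ be the total length. As $M$ is continuous, it suffices to show
that on $(0,s_0)$ the derivative $M'$ has the same sign as a strictly
decreasing function. Indeed, $M$ then attains its minimum at $0$ or at
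$s_0$.

Let $(u_1,v_1)$ and $(u_2,v_2)$ be the states after the first and the
second step, and let $t=t(s)$ be the length of the second step. When $s$
increases, both states move in the direction of the first step. Thus
\begin{equation}\label{eq:moves}
u_1,u_2\text{ increase with }s,\qquad v_1,v_2\text{ decrease with }s .
\end{equation}
We shall use the polynomial $Q(s):=2(r+\rb s)^2-\rb s^3$ and the
identities
\begin{align}
(2-s)(r+s)^2+r^2(2r+s)(1-s)^2&=(1+r)Q(s),\label{eq:id1}\\
(2-s)(r+s)-(2r+s)(1-s)&=(1+r)s.\label{eq:id2}
\end{align}

\medskip
\noindent\textbf{Case 1: the steps have types $Y,X,Y$.}

Here $0<s<1$, and
$$
u_1=\frac1{1-s},\qquad v_1=\frac r{r+s},\qquad u_2=u_1+t,\qquad
v_2=v_1-\frac tr .
$$
The three lengths are $1-1/u_1$, $u_2-u_1$ and $1/u_2-1/u_3$. Hence
$$
M=1-\frac1{u_3}+\Big(u_2+\frac1{u_2}\Big)-\Big(u_1+\frac1{u_1}\Big).
$$
The two intermediate states have the same coordinate $\xi$, and
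$d\xi/ds>0$. Along a $Y$-step, $u+1/u$ grows at rate $u^2-1$. With
$p_i=u_i^2-1>0$ and $q_i=1-v_i^2>0$, we get
$$
\frac{dM}{d\xi}=\frac{p_2}{p_2+q_2}-\frac{p_1}{p_1+q_1}.
$$
So $M'$ has the sign of
$$
\frac{p_2q_1-p_1q_2}t
=\Big(q_1+\frac{p_1}{r^2}\Big)t-2\Big(\frac{p_1v_1}r-q_1u_1\Big)
=\frac{(1+r)s\,\bigl(Q(s)t-2r^2s\bigr)}{r^2(1-s)^2(r+s)^2}.
$$
The last equality uses $p_1=s(2-s)/(1-s)^2$, $q_1=s(2r+s)/(r+s)^2$,
\eqref{eq:id1} and \eqref{eq:id2}.

Put $\theta:=v_1v_2/t$. The increase of $\eta$ during the second step is
$$
\eta_3-(1+r)=\frac t{v_1v_2}-\frac t{u_1u_2}
=\frac1\theta\Big(1-\frac{v_1v_2}{u_1u_2}\Big).
$$
The left side is a positive constant, so $\theta$ increases with $s$ by
\eqref{eq:moves}. From $\theta=v_1^2/t-v_1/r$, we obtain
$r^2/t=(r+s)+(r+s)^2\theta$. Therefore $M'$ has the sign of
$$
\frac{Q(s)}s-\frac{2r^2}t
=\frac{2r^2}s+2r(1-2r)-2r(2-r)s-\rb s^2-2(r+s)^2\theta ,
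$$
which is strictly decreasing in $s$.

\medskip
\noindent\textbf{Case 2: the steps have types $X,Y,X$.}

Here $0<s<r$, and
$$
u_1=1+s,\qquad v_1=\frac{r-s}r,\qquad \frac1{u_2}=\frac1{u_1}-t,\qquad
\frac1{v_2}=\frac1{v_1}+\frac tr .
$$
Adding the three lengths gives
$$
M=u_3-1+\Big(u_1+\frac1{u_1}\Big)-\Big(u_2+\frac1{u_2}\Big).
$$
Now the intermediate states have the same coordinate $\eta$, and
$d\eta/ds>0$. With $p_i=1-u_i^{-2}>0$ and $q_i=v_i^{-2}-1>0$, we get
$$
\frac{dM}{d\eta}=\frac{p_1}{p_1+q_1}-\frac{p_2}{p_2+q_2}.
$$
We have $p_1=s(2+s)/(1+s)^2$ and $q_1=s(2r-s)/(r-s)^2$. By
\eqref{eq:id1} and \eqref{eq:id2} with $-s$ in place of $s$, the sign of
$M'$ is that of
$$
\frac{p_1q_2-p_2q_1}t
=\Big(q_1+\frac{p_1}{r^2}\Big)t
-2\Big(\frac{q_1}{u_1}-\frac{p_1}{rv_1}\Big)
=\frac{(1+r)s\,\bigl(Q(-s)t-2r^2s\bigr)}{r^2(1+s)^2(r-s)^2}.
$$
The increase of $\xi$ during the second step is
$\xi_3-(1+r)=t(u_1u_2-v_1v_2)$. This is constant, so $t$ decreases with
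$s$ by \eqref{eq:moves}. Moreover, since $s<r$,
$$
\frac d{ds}\frac{Q(-s)}s=-\frac{2r^2}{s^2}+2\rb(\rb+s)<-2+2\rb<0 .
$$
Thus $Q(-s)/s-2r^2/t$ is strictly decreasing, and it has the sign of
$M'$. This completes the proof.
\end{proof}

Repeated use of the lemma settles the second case.

\begin{proposition}\label{prop:small}
Let $H$ be a threshold graph with $\rho(H)<1$ and $\beta(H)<1$. Then
there is $H'$ of the form $K_c\cup I_b$ or $I_b\vee K_c$, with $b,c\ge0$,
such that $\rho(H')<1$ and
$$
\alpha(H')=\alpha(H),\qquad \beta(H')=\beta(H),\qquad |H'|\le|H| .
$$
\end{proposition}

\begin{proof}
The construction of $H$ is a path of length $|H|$. Among all paths with
the same endpoint and length at most $|H|$, choose one with the fewest
steps. Its steps have positive lengths. They also alternate in type,
since consecutive steps of the same type can be merged. If there were at
least three steps, then Lemma~\ref{lem:exchange}, applied to the first
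three, would reduce their number. So there are at most two, and they
build the required $H'$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Let $G$ be an $n$-vertex graph with at least one edge. Write
$\lambda=\lambda_1(G)$ and $\mu=-\lambda_n(G)$, and fix
$0<\varepsilon<\mu$. Let $H=H_1\vee H_2$ be given by
Lemma~\ref{lem:reduction}. Put
$$
\rho_0:=\rho(H)\ge\lambda-\varepsilon,\qquad
r_0:=\frac{\mu-\varepsilon}{\rho_0}\in(0,1],
$$
and divide all weights of $H$ by $\rho_0$. Then $\rho(H)=1$ and
$|H|=n/\rho_0$. We apply Section~3 with $r_0$ in place of $r$. By
Lemma~\ref{lem:join},
$$
\alpha(H_1)\alpha(H_2)=1,\qquad \beta(H_1)\beta(H_2)\ge1 .
$$
By symmetry, we may assume that $\beta(H_1)\ge1$.

Replace $H_1$ by the weighted graph $I_a\vee K_c$ from
Proposition~\ref{prop:large}. The mass does not increase, and the
spectral radius remains $1$ by Lemma~\ref{lem:join}(i). The result is
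$I_a\vee H_3$, where $H_3:=H_2\vee K_c$ is a threshold graph. By
Lemmas~\ref{lem:join}(i) and~\ref{lem:steps},
$$
\rho(H_3)<1,\qquad \alpha(I_a)\alpha(H_3)=1,\qquad
\beta(I_a)\beta(H_3)\ge\beta(H_1)\beta(H_2)\ge1 .
$$

Next apply Proposition~\ref{prop:large} to $H_3$ if $\beta(H_3)\ge1$, and
Proposition~\ref{prop:small} otherwise. We obtain $H_3'$ with the same
values of $\alpha$ and $\beta$ and with $|H_3'|\le|H_3|$. The weighted
graph $H^*:=I_a\vee H_3'$ has one of the two forms in
Lemma~\ref{lem:three}. By Lemma~\ref{lem:join}, $\rho(H^*)=1$ and
$\mu(H^*)\ge r_0$. Hence Lemmas~\ref{lem:three} and~\ref{lem:ranges}(iii)
give
$$
\frac n{\rho_0}\ge|H^*|\ge\Phi(\mu(H^*))\ge\Phi(r_0).
$$
Since $\Phi(r)/r$ is nonincreasing and
$r_0\le(\mu-\varepsilon)/(\lambda-\varepsilon)\le1$, it follows that
$$
n\ge(\mu-\varepsilon)\frac{\Phi(r_0)}{r_0}
\ge(\lambda-\varepsilon)\,
\Phi\Big(\frac{\mu-\varepsilon}{\lambda-\varepsilon}\Big).
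$$
Letting $\varepsilon\to0$ yields $n\ge\lambda\,\Phi(\mu/\lambda)$.

The set $\{(x,rx):0\le r\le1,\ 0\le x\le1/\Phi(r)\}$ is closed, because
$\Phi$ is continuous. Edgeless graphs give the point $(0,0)$, so this set
contains $\mathcal R$. The reverse inclusion and the sharpness of the
bound follow from Proposition~\ref{prop:construction}.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:linear}]
The formula for the maximum follows from Theorem~\ref{thm:main} and
Proposition~\ref{prop:construction}. The same proposition and
Lemma~\ref{lem:spread} give
\begin{equation}\label{eq:tangent}
\Phi(r)\ge\frac{\sqrt3}2(1+r)\qquad(0\le r\le1).
\end{equation}
By Lemma~\ref{lem:ranges}, equality holds at $r=2-\sqrt3$.

Let $\gamma\le1$. Then $(1+\gamma r)/(1+r)$ is nonincreasing, so by
\eqref{eq:tangent} the maximum defining $\sigma=\sigma(\gamma)$ is
attained in $[0,2-\sqrt3]$. Lemma~\ref{lem:ranges} now gives
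$$
\sigma=\max_{0\le r<1}\frac{(1+\gamma r)(1-r)}{1-r+r^2}.
$$
This fraction equals $y\ge1$ exactly when
$(y+\gamma)r^2-(y+\gamma-1)r+y-1=0$. There is a real solution $r$ if and
only if $3y^2+2(\gamma-1)y-(1+\gamma)^2\le0$. For the largest such $y$,
the solution $r=(y+\gamma-1)/(2y+2\gamma)$ lies in $[0,1)$. Thus
$\sigma=\bigl(1-\gamma+2\sqrt{1+\gamma+\gamma^2}\bigr)/3$.

Finally, $\Phi(r)\ge(1+3r)/2$ for all $r\in[0,1]$. For $r\le1/2$ this
follows from \eqref{eq:tangent}, and for $r\ge1/2$ we have
$$
\Phi(r)-\frac{1+3r}2=\frac{(1-r)^2}{2(1+r)}.
$$
If $\gamma\ge3$, then
$$
\frac{1+\gamma r}{\Phi(r)}\le\frac{2(1+\gamma r)}{1+3r}
\le\frac{1+\gamma}2,
$$
with equality at $r=1$. If $\gamma<3$, then the left derivative of
$(1+\gamma r)/\Phi(r)$ at $r=1$ is $(\gamma-3)/8<0$, and hence
$\sigma(\gamma)>(1+\gamma)/2$.
\end{proof}

\end{document}
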